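\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bp}{{\bf p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\into}{\hookrightarrow}
\newcommand{\oC}{\overline{\mathcal C}}
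\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Frieze points with arbitrary coefficients]{Frieze points of acyclic cluster algebras\\ with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ be the acyclic cluster algebra, with frozen variables not inverted, given by a symmetrizable generalized Cartan matrix $A$ and a coefficient matrix $P$. For three choices of $P$, de Saint Germain, Huang, and Lu identified the friezes of $\cA$ with the positive integral points of an affine variety. We treat every $P$. We attach to $(A,P)$ an explicit finite subset of the root lattice, and we prove that the friezes are the positive integral points of the spectrum of the upper cluster algebra if and only if no vector in this subset has negative norm. We also characterize the pairs $(A,P)$ whose friezes can be recognized by the integrality of finitely many Laurent polynomials. This is possible for every $P$ exactly when $A$ has no block of indefinite type. Finally, $\cA$ has a finite frieze testing set if and only if it is finitely generated.
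\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
The frieze patterns of Coxeter \cite{Cox} were extended to arbitrary Cartan matrices by Assem, Reutenauer, and Smith \cite{ARS}, and they are now viewed as integral points of cluster algebras. As in \cite{SHL}, a {\it frieze} of a cluster algebra of geometric type is a ring homomorphism to $\ZZ$ that is positive on every {\it extended cluster variable}, that is, on every cluster variable and every frozen variable. Outside finite type this is an infinite list of conditions, and one would like to replace it by a finite one.

Fix an $r\times r$ symmetrizable generalized Cartan matrix $A=(a_{i,j})$ and a matrix $P\in M_{l,r}(\ZZ)$. Let $B$ be the matrix with zero diagonal whose $(i,j)$-entry is $-a_{i,j}$ for $i<j$ and $a_{i,j}$ for $i>j$. Consider the seed with cluster $\bx=(x_1,\ldots,x_r)$, frozen variables $\bp=(p_1,\ldots,p_l)$, and extended mutation matrix $\binom{B}{P}$. Up to relabelling, every acyclic seed of geometric type has this form. Let
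\[
\cA\subset\cU\subset\ZZ[\bx^{\pm1},\bp]
\]
be its cluster algebra and its upper cluster algebra over $\ZZ[\bp]$, and let $V=\Spec\cU$.

A {\it positive point} is a choice of positive rational values for $(\bx,\bp)$. By positivity of Laurent expansions \cite{GHKK}, the friezes of $\cA$ are the positive points at which all extended cluster variables are integers. A {\it positive integral point of $V$} is a positive point at which all elements of $\cU$ are integers. Every such point is a frieze.

For trivial, principal, and BFZ coefficients, de Saint Germain, Huang, and Lu \cite[Theorem 1.4]{SHL} give equations for $\Spec\cA$ and show that the friezes are its positive integral points. In these three cases $\cA=\cU$. The description for trivial coefficients has since been used in Diophantine work on friezes \cite{Zh,SZ}. For other coefficients the rings $\cA$ and $\cU$ may differ, and a sign condition on $P$ that ensures equality is given in \cite{BMS}. In this paper we determine all pairs $(A,P)$ for which the friezes are the positive integral points of $V$.

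\subsection{The vectors attached to a coefficient matrix}\label{ss:R}
Choose positive integers $n_i$ with $n_ja_{i,j}=n_ia_{j,i}$. Let $\alpha_1,\ldots,\alpha_r$ be the standard basis of $\ZZ^r$, and set $\alpha_i^\vee=n_i\alpha_i$ and $\Lambda=\sum_i\ZZ_{\geq0}\alpha_i^\vee$. Define a bilinear form and a quadratic form on $\RR^r$ by
\begin{equation}\label{eq:euler}
\la\alpha_i^\vee,\alpha_j\ra=\begin{cases}0,&i<j,\\ 1,&i=j,\\ a_{i,j},&i>j,\end{cases}
\qquad q(d)=\la d,d\ra=\frac12\sum_{i,j}\frac{a_{i,j}}{n_i}d_id_j.
\end{equation}
For $e,d\in\Lambda$, define $e\into d$ recursively: it means that either $e=d$, or $e<d$ and $\la e',d-e\ra\geq0$ for all $e'\into e$. This is Schofield's recursion for generic subrepresentations \cite{Sch}.

To the $k$th row of $P$ we attach a vector $b_k=\sum_ib_{k,i}\alpha_i^\vee\in\Lambda$ and a convex piecewise linear function $h_k$ on $\RR^r_{\geq0}$ by
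\begin{equation}\label{eq:h}
b_{k,i}=\Big[-P_{k,i}-\sum_{j>i}a_{j,i}b_{k,j}\Big]_+,\qquad h_k(d)=\max_{e\into b_k}\la b_k-e,d\ra\geq0.
\end{equation}
Write $h=(h_1,\ldots,h_l)$, and consider the rational polyhedral cone
\[
\Xi=\{(d,c)\in\RR^r_{\geq0}\times\RR^l:\ c\geq h(d)\}.
\]

\begin{definition}
Let $\cR$ be the finite set of primitive vectors $\beta\in\ZZ^r_{\geq0}$ such that $(\beta,h(\beta))$ spans an extremal ray of $\Xi$, and let $q_{\min}=\min\{q(\beta):\beta\in\cR\}$. \hfill$\diamond$
\end{definition}

Thus $\cR$ and $q_{\min}$ are obtained from $(A,P)$ by a finite computation.

\subsection{Frieze points for arbitrary coefficients}
For $d\in\ZZ^r_{\geq0}$, let $\theta_d\in\cU$ be the theta function \cite{GHKK} with denominator vector $d$, normalized so that no frozen variable divides it (see $\S$\ref{ss:basis}). Let $\cD$ be the set of denominator vectors of the non-initial cluster variables. These variables are the $\theta_\beta$ for $\beta\in\cD$. Following \cite[$\S$3.2]{SHL}, a {\it frieze testing set} is a set of extended cluster variables such that every homomorphism $\cA\to\QQ$ with positive integral values on it is a frieze.

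\begin{theorem}\label{t:main}
Let $A$ and $P$ be arbitrary, and let $\cT=\{x_1,\ldots,x_r,p_1,\ldots,p_l\}\cup\{\theta_\beta:\beta\in\cR\}$.

1) $\cU$ is a finitely generated module over $\ZZ[\cT]$. Thus $V$ is of finite type over $\ZZ$, and its positive integral points are the positive points at which all elements of $\cT$ are integers.

2) The friezes of $\cA$ are exactly the positive integral points of $V$ if and only if $q_{\min}\geq0$.

3) $\cU$ is integral over $\cA$ if and only if $q_{\min}>0$. In this case $\cT$ is a frieze testing set and $\cA$ is finitely generated.

4) If $q_{\min}=0$, then $\cA$ is not finitely generated and has no finite frieze testing set.
\end{theorem}

All three signs of $q_{\min}$ occur for $r=2$ and $l=1$. See Example \ref{e:rank2}.

\subsection{Finite frieze tests}
When $q_{\min}<0$, the friezes might still be the positive integral points of some other affine variety. By a {\it finite Laurent test} we mean a finite subset of $\QQ[\bx^{\pm1},\bp^{\pm1}]$ such that a positive point is a frieze if and only if all elements of the subset are integers at that point. Let $\cC\subset\Xi$ be the convex cone generated by $\{0\}\times\RR^l_{\geq0}$ and the vectors $(\beta,h(\beta))$ for $\beta\in\cD$, and let $\oC$ be its closure.

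\begin{theorem}\label{t:tests}
Let $A$ and $P$ be arbitrary.

1) $\theta_d$ is an integer at every frieze if and only if $(d,h(d))\in\oC$.

2) A finite Laurent test exists if and only if $\oC$ is a rational polyhedral cone.

3) The following are equivalent: $\cA$ has a finite frieze testing set; $\cA$ is a finitely generated ring; $\cC$ is a finitely generated cone.
\end{theorem}

\begin{theorem}\label{t:types}
The following conditions on $A$ are equivalent:

1) every indecomposable block of $A$ is of finite or affine type;

2) for every $P$, the friezes are the positive integral points of $V$;

3) for every $P$, there is a finite Laurent test.

\noindent Moreover, if $A$ is indecomposable of affine type with minimal positive imaginary root $\delta$, then $\cA$ has a finite frieze testing set if and only if $\delta\notin\cR$.
\end{theorem}

Unlike the criteria in Theorem \ref{t:main}, those in Theorem \ref{t:tests} are not given by a finite computation when $q_{\min}<0$. Example \ref{e:rank3} shows that a finite Laurent test can exist in that case. We do not know whether a finite frieze testing set can.

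\subsection{Methods and earlier work}
We rely on the valuative independence of theta functions, due to Cheung, Magee, Mandel, and Muller \cite{CMMM}. They also show that rings such as $\cU$ have theta bases indexed by polyhedral cones, so 1) of Theorem \ref{t:main} is close to what is known. To identify the cone with $\Xi$ we compute the Newton polytopes of theta functions in Proposition \ref{p:newton}. For quivers, this computation was conjectured by Fei \cite{Fei}, and our proof extends a theorem of his to quivers with an automorphism. See \cite{Sak} for a related use of generic Newton polytopes in the study of pointed bases.

The main new step is in $\S$\ref{s:construct}. There we start from a linear form that separates a point from $\oC$, and we turn it into a family of friezes at which the corresponding theta function has a denominator.

\subsection{Notation}
We write $[a]_+=\max(a,0)$. Vectors are compared coordinatewise, and $e<d$ means that $e\leq d$ and $e\neq d$. The $k$th row of $P$ is regarded as the linear form $\rho_k$ with $\rho_k(\alpha_i)=P_{k,i}$. The Newton polytope of a Laurent polynomial $F$ is denoted by $\Newt F$.

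\section{Representations of a quiver with an automorphism}\label{s:quiver}

\subsection{The setup}
Let $Q$ be the acyclic quiver with vertex set $\bigsqcup_iI_i$, where $I_i=\ZZ/n_i\ZZ$, and with the following arrows. For $i<j$ and $n=\gcd(n_i,n_j)$, there are $-a_{i,j}n/n_i$ arrows from $v'\in I_j$ to $v\in I_i$ whenever $v\equiv v'$ modulo $n$. The map $v\mapsto v+1$ extends to an automorphism $\sigma$ of $Q$. Identify $\alpha_i^\vee$ with the characteristic vector of $I_i$. Then $\Lambda$ is the set of $\sigma$-invariant dimension vectors, and \eqref{eq:euler} is the restriction of the Euler form
\[
\la M,M'\ra=\dim\Hom(M,M')-\dim\Ext^1(M,M').
\]
For symmetric $A$ one can take all $n_i=1$ and ignore $\sigma$.

A {\it module} is a finite dimensional complex representation of $Q$. It is {\it invariant} if its dimension vector $\dim M$ lies in $\Lambda$, and {\it rigid} if $\Ext^1(M,M)=0$. A rigid module has a dense orbit, so it is determined by its dimension vector. A {\it weight} is a linear form on $\RR^r$, extended $\sigma$-invariantly to all dimension vectors. It is {\it integral}, or {\it non-negative}, if its values on the $\alpha_i$ are. Inside linear and bilinear forms we write $M$ for $\dim M$. The Auslander--Reiten translate is denoted by $\tau$.

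Everything in this section holds for an arbitrary acyclic quiver with an automorphism having $r$ vertex orbits, since its Euler form restricts to \eqref{eq:euler} for some $A$. This allows induction on $r$, as follows. For a module $E$, let
\[
E^\perp=\{X:\Hom(E,X)=\Ext^1(E,X)=0\},
\]
and define ${}^\perp E$ dually. If $E\neq0$ is invariant and rigid, these are $\sigma$-stable exact abelian subcategories closed under extensions, and each is the module category of an acyclic quiver \cite{GL,CB}. The automorphism $\sigma$ permutes the vertices of that quiver with fewer than $r$ orbits.

\subsection{General modules}
Let $\hom(a,b)$ and $\ext(a,b)$ be the generic, and hence minimal, dimensions of $\Hom$ and $\Ext^1$ between modules of dimensions $a$ and $b$. Write $a\perp b$ if both vanish. Write $e\into d$ if a general module of dimension $d$ has a submodule of dimension $e$. We use the following results of Kac \cite{Kac} and Schofield \cite[$\S\S$3--5]{Sch}.

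\smallskip
(S1) One has $e\into d$ if and only if $\ext(e,d-e)=0$. In this case every module of dimension $d$ has a submodule of dimension $e$, and for a general module these submodules form a variety of dimension $\la e,d-e\ra$.

(S2) $\ext(a,b)=\max_{e\into a}\,(-\la e,b\ra)=\max_{e\into b}\,(-\la a,b-e\ra)$.

(S3) A general module of dimension $a+b$ is a direct sum of modules of dimensions $a$ and $b$ if and only if $\ext(a,b)=\ext(b,a)=0$. The dimension vectors of the indecomposable summands of a general module of dimension $d$ form the {\it canonical decomposition} of $d$. Each is a Schur root $\gamma$, and is either {\it real}, meaning that it is the dimension vector of a rigid module, or {\it imaginary}, meaning that $\la\gamma,\gamma\ra\leq0$.

(S4) If $\gamma,\gamma'$ are imaginary Schur roots, then $\hom(\gamma,\gamma)=0$, and $\ext(\gamma,\gamma')=0$ implies $\hom(\gamma',\gamma)=0$.
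\smallskip

For a module $M$ and a weight $\lambda$, set
\[
f_M(\lambda)=\max_{M'\subset M}\lambda(M').
\]
This is the tropical $F$-polynomial of \cite{Fei}. It is additive on direct sums. The submodules attaining the maximum are closed under sums and intersections, so there are a largest one and a smallest one. Denote the smallest by $M_\lambda$. It is the only submodule with its dimension vector, and $\lambda$ is positive on its non-zero quotients.

Suppose that $M$ is general of dimension $d\in\Lambda$. The set of dimension vectors of its submodules is $\sigma$-stable, so the smallest and the largest maximizers are invariant. Thus, for $a,b\in\Lambda$, the maxima in (S2) are attained in $\Lambda$, and by (S1) the relation $\into$ agrees on $\Lambda$ with that of $\S$\ref{ss:R}. Moreover, $f_d:=f_M$ is the support function of the polytope
\[
N(d)={\rm conv}\{e\in\Lambda:e\into d\}\subset\RR^r.
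\]
For such an $M$ we also have
\begin{equation}\label{eq:perp}
M'/M_\lambda\in M_\lambda^\perp\quad\mbox{and}\quad M/M'\in M_\lambda^\perp\qquad\mbox{for every maximizer $M'$ of $\lambda$}.
\end{equation}
Indeed, $\lambda\leq0$ on the submodules of both quotients, so neither receives a non-zero map from $M_\lambda$. The values of $\la M_\lambda,\cdot\ra$ on them are therefore non-positive. Their sum is $\la M_\lambda,M/M_\lambda\ra$, which is $0$ by (S1), so both values vanish.

\begin{lemma}\label{l:torsion}
Let $K$ be an invariant module, $X$ any module, and $\lambda$ a weight.

1) If $\lambda\geq0$ on all quotients of $K$, then $\la K,X\ra\leq f_X(\lambda+\la K,\cdot\ra)$.

2) If $\lambda\leq0$ on all submodules of $K$, then $\lambda(X)\leq f_X(\lambda-\la\cdot,K\ra)$.
\end{lemma}

\begin{proof}
1) Let $X'\subset X$ be maximal among the submodules filtered by quotients of $K$. Then $\Hom(K,X/X')=0$, so $\la K,X\ra\leq\la K,X'\ra\leq\lambda(X')+\la K,X'\ra$.

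2) Let $X'\subset X$ be minimal such that $X/X'$ is filtered by submodules of $K$. Then $\Hom(X',K)=0$, so $\lambda(X)\leq\lambda(X')\leq\lambda(X')-\la X',K\ra$.
\end{proof}

Since \eqref{eq:euler} is unitriangular, every integral weight can be written uniquely as
\begin{equation}\label{eq:split}
\lambda=\la b,\cdot\ra-s,\qquad b\in\Lambda,\quad s\geq0,\quad s(b)=0.
\end{equation}
The same holds with $\la\cdot,b\ra$ in place of $\la b,\cdot\ra$. For $\lambda$ as in \eqref{eq:split}, apply 1) of Lemma \ref{l:torsion} to the weight $-s$, a module $K$ of dimension $b$, and the submodules of $X$. This gives
\begin{equation}\label{eq:drop}
f_X(\lambda)=f_X(\la b,\cdot\ra)\qquad\mbox{for every module }X.
\end{equation}
Hence, by (S2),
\begin{equation}\label{eq:fd}
f_d(\lambda)=\hom(b,d)=\max_{e\in\Lambda,\ e\into b}\la b-e,d\ra.
\end{equation}
In particular $N(nd)=nN(d)$, which defines $N(d)$ for all $d\in\ZZ^r_{\geq0}$. For integral $\lambda$, we use the last expression in \eqref{eq:fd} to define $f_d(\lambda)$ for all $d\in\RR^r_{\geq0}$. For $\lambda=-\rho_k$, the vector $b$ is the vector $b_k$ of \eqref{eq:h}, so
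\begin{equation}\label{eq:hf}
h_k(d)=f_d(-\rho_k).
\end{equation}

\begin{lemma}\label{l:flag}
Suppose that a general module $M$ of dimension $d$ has exactly one flag of submodules $M_1\subset M_2$ with prescribed dimension vectors. Then $M_2/M_1$ is general. In particular, it is rigid if $M$ is rigid.
\end{lemma}

\begin{proof}
The variety $Z$ of representations equipped with such a flag is a vector bundle over a product of flag varieties. It is thus irreducible, and its projection to the representation space is proper and generically bijective. Requiring $M_2/M_1$ to lie in a given proper closed subset that is stable under base change defines a proper closed subset of $Z$. Its image is a proper closed subset stable under base change, so it does not contain a general $M$. If $M$ has a dense orbit, then $M_2/M_1$ lies in no such subset and so has a dense orbit.
\end{proof}

\subsection{Vertices of $N(d)$}
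A {\it support tilting module} is a basic module that is tilting over the full subquiver on its support. If $T$ is such a module and is invariant, let $\lambda_T=\la T,\cdot\ra-s_T$, where $s_T$ is $0$ on the support of $T$ and $1$ at the other vertices. Then $\lambda_T>0$ on all non-zero quotients of powers of $T$, and $\lambda_T(Y)<0$ whenever $Y\neq0$ and $\Hom(T,Y)=0$. For $\sigma=1$ the next lemma is due to Fei \cite{Fei}.

\begin{lemma}\label{l:vertex}
Let $d\in\Lambda$ and let $e$ be a vertex of $N(d)$. There is an invariant support tilting module $T$ such that $\lambda_T$ attains its maximum on $N(d)$ only at $e$.
\end{lemma}

\begin{proof}
We first show by induction on $r$ that there are invariant rigid modules $E_1,\ldots,E_k$ and a module $Y$ such that
\[
\sum_i\dim E_i=e,\qquad\dim Y=d-e,\qquad E_{i+1},\ldots,E_k,Y\in E_i^\perp\quad\mbox{for all }i.
\]
We may assume that $e\neq0$ and that $d$ has full support. Then $N(d)$ has dimension $r$, as it contains $\sum_{i\leq j}d_i\alpha_i$ for $0\leq j\leq r$. Choose a facet $G$ of $N(d)$ that contains $e$ but not $0$, and let $\lambda$ be an outer normal of $G$. Let $M$ be general of dimension $d$, and let $E=M_\lambda\neq0$.

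By \eqref{eq:perp}, $\la E,\cdot\ra$ is constant on $G$, so it is a multiple of $\lambda$. Both forms are positive on a simple quotient of $E$ at a source of its support, so the multiple is positive. Thus $\la E,\cdot\ra>0$ on all non-zero quotients of $E$, and (S2) gives $\ext(\dim E,\dim E)=0$. As $E$ is general by Lemma \ref{l:flag}, there is a module $E'$ of the same dimension with $\Ext^1(E,E')=0$, that is, with $\Hom(E',\tau E)=0$. So $\la E,\cdot\ra\leq0$ on all submodules of $\tau E$. It follows that $\Hom(E,\tau E)=0$, so $E$ is rigid.

Choose a weight $\lambda'$ that is maximized on $N(d)$ only at $e$, and let $M'=M_{\lambda'}$. Then $\dim M'=e$, so $M'$ also maximizes $\lambda$. By \eqref{eq:perp}, the modules $M'/E$ and $M/M'$ lie in $E^\perp$, and $\Ext^1(M',M/M')=0$. Hence $\Ext^1(M'/E,M/M')=0$. By (S1), the polytope of $d-\dim E$ computed in $E^\perp$ contains $e-\dim E$. This polytope is contained in $G-\dim E$, because $\lambda$ vanishes on the subobjects of $M/E$ in $E^\perp$. So $e-\dim E$ is one of its vertices. Set $E_1=E$ and apply the induction hypothesis in $E^\perp$.

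The indecomposable summands of the $E_i$ can be ordered into an exceptional sequence. Hence the exact abelian extension-closed subcategory that they generate has a rigid projective generator $U$ \cite{CB}. This subcategory is $\sigma$-stable and contained in ${}^\perp Y$. By \cite[$\S$2]{IT}, the quotients of powers of $U$ are the quotients of powers of a unique support tilting module $T$, which is therefore invariant. Now $\lambda_T$ is positive on the non-zero quotients of $\bigoplus E_i$ and negative on the non-zero submodules of $Y$. So $\bigoplus E_i$ is the only maximizer of $\lambda_T$ in $(\bigoplus E_i)\oplus Y$, and the lemma follows from (S1).
\end{proof}

\subsection{Indecomposable vectors of non-negative norm}
Call a non-zero $\beta\in\ZZ^r_{\geq0}$ {\it indecomposable} if, whenever a multiple of $\beta$ equals $a+b$ with $a,b\in\Lambda$ and $\ext(a,b)=\ext(b,a)=0$, one has $a\in\RR\beta$. For $\sigma=1$ the next lemma follows from the known structure of isotropic Schur roots \cite{PW}.

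\begin{lemma}\label{l:isotropic}
Let $\beta$ be indecomposable. If $q(\beta)>0$, then the ray of $\beta$ is spanned by the dimension vector of an invariant rigid module. If $q(\beta)=0$, then it is a limit of such rays.
\end{lemma}

\begin{proof}
The canonical decomposition of a multiple of $\beta$ in $\Lambda$ is $\sigma$-stable. Let $\delta$ be the sum of one $\sigma$-orbit of Schur roots in it. Then $\delta$ is proportional to $\beta$. If these roots are real, then $\delta$ is the dimension vector of a rigid module and $q(\delta)>0$. Otherwise (S4) gives $\hom(\delta,\delta)=0$, so $q(\delta)\leq0$. It remains to treat the case $q(\delta)=0$, in which $\delta\perp\delta$.

We use induction on $r$. If $r\leq2$, then the existence of a rational isotropic vector forces $A$ to be affine of rank $2$, and the rays of the invariant preprojective modules converge to that of $\delta$. Let $r\geq3$. It suffices to find an invariant rigid $E\neq0$ with $\dim E\perp\delta$ or $\delta\perp\dim E$, for then the induction hypothesis applies in $E^\perp$ or ${}^\perp E$. Suppose that there is no such $E$. Considering projective modules, we see that $\delta$ has full support. If $a\in\Lambda$ satisfies $a\perp\delta$ or $\delta\perp a$, then the canonical decomposition of $a$ has only imaginary terms, so $q(a)\leq0$ by (S4).

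Let $\lambda=\la\delta,\cdot\ra$. Its maximum on $N(\delta)$ is $0$. Let $e$ be a vertex of $N(\delta)$ with $\lambda(e)=0$. Then $\delta\perp e$, and hence $\hom(\delta-e,e)=0$. Therefore
\[
\ext(\delta-e,e)=-\la\delta-e,e\ra=q(e)\leq0.
\]
As $\ext(e,\delta-e)=0$ too, $e$ is proportional to $\delta$. So $\lambda$ is maximized exactly on the edge $[0,\delta]$, and it lies in the relative interior of the $(r-1)$-dimensional normal cone of that edge.

Let $\Sigma$ be the set of $a\in\RR^r$ such that $\la a,\cdot\ra$ lies in this normal cone. Write an integral weight in the normal cone as $\la a,\cdot\ra-s$, as in \eqref{eq:split}. Then $\hom(a,\delta)=0$ and $\la a,\delta\ra=s(\delta)\geq0$, so $s=0$ and $a\perp\delta$. By the previous observations and (S4), both $q$ and $\la\delta,\cdot\ra$ are non-positive on $\Sigma$. The second function is linear and vanishes at the relative interior point $\delta$, so it vanishes on the span of $\Sigma$. That span is the kernel of $\la\cdot,\delta\ra$, so $\la\delta,\cdot\ra=\epsilon\la\cdot,\delta\ra$ for some $\epsilon$.

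The Euler form of $Q$ is unimodular, so $\epsilon=\pm1$. By (S2) we have $\la\delta,\cdot\ra\leq0\leq\la\cdot,\delta\ra$ on the $r$-dimensional polytope $N(\delta)$, so $\epsilon=-1$. Thus $A\delta=0$, and every block of $A$ is affine \cite[Chapter 4]{KacBook}. Then $q$ is positive semi-definite with radical of dimension at most $r/2<r-1$. This contradicts $q\leq0$ on $\Sigma$.
\end{proof}

\section{Theta functions}\label{s:theta}

\subsection{Principal coefficients}
Let $\cA^{\rm prin}$ be the cluster algebra of $B$ with principal coefficients $\by=(y_1,\ldots,y_r)$, which we invert. It equals its upper cluster algebra \cite{BFZ}. Write $\widehat\by^e=\bx^{Be}\by^e$. An element is {\it pointed} in a seed if it is a Laurent monomial in the extended cluster of that seed times a polynomial with constant term $1$ in the $\widehat y$-variables of that seed. The exponent of the monomial is its {\it degree} in that seed. For $g\in\ZZ^r$ one has the theta function $\vartheta_g=\bx^gF_g(\widehat\by)$, where $F_g$ is a polynomial with non-negative integer coefficients and constant term $1$. We use the following facts.

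\smallskip
(T1) The elements $\by^e\vartheta_g$, for $e,g\in\ZZ^r$, form a $\ZZ$-basis of $\cA^{\rm prin}$ containing the cluster monomials. They are pointed in every seed, and their degrees obey the tropical mutation rule. See \cite[Theorem 0.3 and Proposition 0.14]{GHKK} and \cite{Qin}.

(T2) The Newton polytope of a linear combination of the $\by^e\vartheta_g$ is the convex hull of the Newton polytopes of its non-zero terms. Moreover $\Newt\vartheta_{ng}=n\Newt\vartheta_g$ for $n\geq1$. Both statements follow from \cite[Theorem 1.1]{CMMM}.
\smallskip

Every $g\in\ZZ^r$ can be written uniquely as $g=g(d,m)$, where
\[
g(d,m)_i=m_i-\la\alpha_i^\vee,d\ra
\]
and $d,m\in\ZZ^r_{\geq0}$ have disjoint supports. Note also that the $(i,j)$-entry of $B$ is $\la\alpha_i^\vee,\alpha_j\ra-\la\alpha_j,\alpha_i^\vee\ra$.

We next recall how $B$ is related to $Q$. Consider the seed pattern with principal coefficients of the skew-symmetrized Euler matrix of $Q$. Its seeds correspond to the support tilting modules \cite{CK,IT}. Let $\pi$ be the specialization that sends its initial variables indexed by $I_i$ to $x_i$ and $y_i$. Mutating at all vertices of a $\sigma$-orbit corresponds under $\pi$ to a single mutation \cite{Dup,Dem}. The seeds reached by such orbit mutations are exactly those of the invariant support tilting modules. Indeed, these modules correspond to the support tilting modules of the associated valued quiver \cite{DD}, which are connected by mutations \cite{Hub}. See also \cite{Rup}. We need three consequences.

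\smallskip
(F1) The set $\cD$ is in bijection with the $\sigma$-orbits of indecomposable modules whose direct sum is rigid. If $M_\beta$ is the direct sum of the orbit of $\beta\in\cD$, and the orbit has $n$ elements, then $\dim M_\beta=n\beta$. The corresponding cluster variable is $\vartheta_{g(\beta,0)}$. The vector $\beta$ is primitive, and $q(\beta)>0$. Every invariant rigid module is a direct sum of modules $M_\beta$.

(F2) Suppose that $d,m\in\Lambda$ have disjoint supports, and let $M$ be general of dimension $d$. The image under $\pi$ of the corresponding generic cluster character is
\[
X=\bx^{g(d,m)}\sum_{e}\chi({\rm Gr}_e(M))\,\widehat\by^{\,\overline e},
\]
where ${\rm Gr}_e(M)$ is the variety of submodules of dimension $e$, and $\overline e\in\ZZ^r$ is the $\sigma$-average of $e$. It lies in $\cA^{\rm prin}$, it is pointed in every seed, and its degrees obey the tropical mutation rule \cite[Theorem 1.3]{Pla}.

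(F3) If $T$ is an invariant support tilting module, then some sequence of mutations makes the coefficient row $-\lambda_T$ strictly positive. Indeed, $-\lambda_T$ is the sum of the $g$-vectors of an invariant cluster for the opposite quiver. Under a change of initial seed, these $g$-vectors mutate as coefficient rows for $Q$ do \cite[Conjecture 7.12]{FZ}, \cite{DWZ}.

\begin{proposition}\label{p:newton}
If $g=g(d,m)$, then $\Newt F_g=N(d)$.
\end{proposition}

\begin{proof}
Let $Z=\bx^gF(\widehat\by)\in\cA^{\rm prin}$, where $F$ is a polynomial with constant term $1$. Using the grading $\deg(\bx^a\by^e)=a-Be$, we can write $Z=\sum_ec_e\by^e\vartheta_{g+Be}$. By (T2),
\begin{equation}\label{eq:expand}
e+\Newt F_{g+Be}\subset\Newt F\quad\mbox{whenever }c_e\neq0.
\end{equation}
In particular every such $e$ is non-negative, and $c_0=1$.

By (T2) we may replace $g$ by a multiple and assume that $d,m\in\Lambda$. Take $Z=X$ as in (F2). Then $\Newt F=N(d)$. Indeed, if a weight is maximized on $N(d)$ at a single vertex, then its smallest and largest maximizers in $M$ coincide, so this vertex has coefficient $1$ in $F$. Now \eqref{eq:expand} gives $\Newt F_g\subset N(d)$.

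Let $e$ be a vertex of $N(d)$ and choose $T$ as in Lemma \ref{l:vertex}. Let $w$ be the monomial valuation on $\QQ(\bx,\by)$ with $w(x_i)=0$ and $w(y_i)=-\lambda_T(\alpha_i)$. Its values on the $\widehat y$-variables mutate as the coefficient row $-\lambda_T$ does, so by (F3) they are all positive in some seed. In that seed $\vartheta_g$ and $X$ are pointed with the same degree. Hence $w(\vartheta_g)=w(X)=-\lambda_T(e)$, which forces $e\in\Newt F_g$.
\end{proof}

\subsection{Arbitrary coefficients}\label{ss:basis}
Let $\cA^\circ=\cA[p_1^{-1},\ldots,p_l^{-1}]$. For $d,m\in\ZZ^r_{\geq0}$ with disjoint supports and $c\in\ZZ^l$, let $\theta_{d,m,c}$ be $\bp^c$ times the image of $\vartheta_{g(d,m)}$ under the substitution $\by^e\mapsto\bp^{Pe}$. It has non-negative coefficients. By Proposition \ref{p:newton} and \eqref{eq:hf}, its order in $p_k$ is $c_k-h_k(d)$. We set
\[
\theta_d=\theta_{d,0,h(d)}.
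\]
By the separation formula \cite[Theorem 3.7]{FZ}, the $\theta_\beta$ for $\beta\in\cD$ are the non-initial cluster variables of $\cA$, and the $\ZZ$-span of all the $\theta_{d,m,c}$ is $\cA^\circ$.

For $w\in\RR^{r+l}$ and a Laurent polynomial $Z$ in $(\bx,\bp)$, let $w(Z)$ be the least scalar product of $w$ with an exponent occurring in $Z$. For a cone $\cK\subset\Xi$, let $\cU[\cK]$ be the $\ZZ$-span of the $\theta_{d,m,c}$ with $(d,c)\in\cK$.

\begin{lemma}\label{l:basis}
1) The $\theta_{d,m,c}$ form a $\ZZ$-basis of $\cA^\circ$. For every $w$ and every $Z\in\cA^\circ$, the value $w(Z)$ is the minimum of $w$ on the basis elements occurring in $Z$.

2) $\cU=\cU[\Xi]$.

3) If $d=\sum d_j$ and $m=\sum m_j$ have disjoint supports and $c=\sum c_j$, then $\prod_j\theta_{d_j,m_j,c_j}-\theta_{d,m,c}$ is a linear combination of elements $\theta_{d',m',c'}$ with $d'<d$.
\end{lemma}

\begin{proof}
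1) This is contained in \cite{CMMM}, and we deduce it from (T2). Consider finitely many $g$, and assume first that the coordinates of $w$ are linearly independent over $\QQ$. Pull $w$ back to the variables $(\bx,\by)$ and perturb it slightly to a generic vector $w'$. By positivity, the $w$-lowest monomial of the image of $\vartheta_g$ is the image of the $w'$-lowest monomial of $\vartheta_g$. For distinct $g,g'$ these monomials have distinct exponents of $\bx$, since otherwise they would cancel in some combination of $\vartheta_g$ and $\by^e\vartheta_{g'}$, contrary to (T2). Thus distinct $\theta_{d,m,c}$ have distinct $w$-lowest monomials. This proves linear independence and the claim for such $w$. The claim for all $w$ follows by continuity.

2) By \cite{Mul}, $\cA^\circ$ is the upper cluster algebra with frozen variables inverted. No exchange binomial is divisible by $p_k$, so the order of an element in $p_k$ is the same in all seeds. Hence $\cU$ consists of the elements of $\cA^\circ$ of non-negative order in every $p_k$. Now apply 1).

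3) Apply \eqref{eq:expand} to $Z=\prod_j\vartheta_{g(d_j,m_j)}$, which has degree $g=g(d,m)$. If $c_e\neq0$ and $g+Be=g(d',m')$, then Proposition \ref{p:newton} gives $e+d'\leq d$. So $d'<d$ unless $e=0$.
\end{proof}

\begin{lemma}\label{l:finite}
Let $\cK\subset\Xi$ be the cone generated by finitely many lattice points $(d_j,c_j)$, and suppose that $\cU[\cK]$ is a ring. Then $\cU[\cK]$ is a finitely generated module over the subring $R$ generated by the $x_i$ and the $\theta_{d_j,0,c_j}$. If the $(d_j,c_j)$ generate the monoid of lattice points of $\cK$, then $\cU[\cK]=R$.
\end{lemma}

\begin{proof}
There is a finite set $S$ of lattice points of $\cK$ such that every lattice point $(d,c)\in\cK$ has the form $(d_0,c_0)+\sum k_j(d_j,c_j)$, with $(d_0,c_0)\in S$ and $k_j\in\ZZ_{\geq0}$. Under the last hypothesis one can take $S=\{0\}$. The element
\[
\theta_{d,m,c}-\bx^m\,\theta_{d_0,0,c_0}\prod_j\theta_{d_j,0,c_j}^{k_j}
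\]
lies in $\cU[\cK]$, and by Lemma \ref{l:basis} it involves only vectors $d'<d$. By induction on $d$, the elements $\theta_{d_0,0,c_0}$ generate $\cU[\cK]$ over $R$.
\end{proof}

\section{Construction of friezes}\label{s:construct}

\subsection{One-parameter families of positive points}
Let $w=(z,\mu)\in\ZZ^r\times\ZZ^l$. For a positive integer $t$, let $t^w$ be the positive point with $x_i=t^{z_i}$ and $p_k=t^{\mu_k}$. If $Z$ is a Laurent polynomial with non-negative integer coefficients, then
\begin{equation}\label{eq:curve}
\begin{aligned}
w(Z)\geq0&\ \Longrightarrow\ Z(t^w)\in\ZZ\mbox{ for all }t,\\
w(Z)<0&\ \Longrightarrow\ Z(t^w)\notin\ZZ\mbox{ for all large }t.
\end{aligned}
\end{equation}
We identify $z$ with $\sum z_i\alpha_i^\vee$ and put
\begin{equation}\label{eq:eta}
\lambda_\mu=-\sum_k\mu_k\rho_k,\qquad\eta_w=\lambda_\mu-\la z,\cdot\ra+\la\cdot,z\ra.
\end{equation}
The monomials of $\theta_{d,m,c}$ have the form $\bx^{g(d,m)+Be}\bp^{c+Pe}$, so Proposition \ref{p:newton} gives
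\begin{equation}\label{eq:w}
w(\theta_{d,m,c})=\mu\cdot c+\sum_im_iz_i-\la z,d\ra-f_d(\eta_w).
\end{equation}

We want to choose $w$ so that \eqref{eq:w} is non-negative on the cluster variables and negative on a given theta function. Convexity supplies a linear function $\mu\cdot c-\la a,d\ra$ with these properties. The choice $z=a$ need not work, because of the last term of \eqref{eq:w}. The next lemma gives the right replacement for $a$.

\subsection{A reduction lemma}
For a weight $L$, a vector $a\in\Lambda$, and a module $M$, set
\[
\Psi_M(L,a)=\max_{M_1\subset M_2\subset M}\big(L(M_1)+\la a,M_2\ra\big).
\]

\begin{lemma}\label{l:reduce}
Let $L$ be an integral weight and let $a\in\Lambda$. There is $z\in\Lambda$ with $z\leq a$ such that the weight $\eta=L+\la a-z,\cdot\ra+\la\cdot,z\ra$ satisfies, for every module $M$,
\begin{equation}\label{eq:sandwich}
\la a,M\ra\ \leq\ \la z,M\ra+f_M(\eta)\ \leq\ \Psi_M(L,a).
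\end{equation}
\end{lemma}

\begin{proof}
We use induction on $a$. Let $K$ be general of dimension $a$. If $L\geq0$ on all quotients of $K$, take $z=0$. The first inequality is then 1) of Lemma \ref{l:torsion}, and the second follows by taking $M_1=M_2$.

Otherwise $K$ has a quotient $K'$ with $L(K')<0$. Write $-L=\la\cdot,b\ra-s$ with $b\in\Lambda$, $s\geq0$, and $s(b)=0$. Then $\la K',b\ra>0$, so $K$ has a non-zero map to every module of dimension $b$. Let $z'\neq0$ be the dimension vector of the image of a general map between general modules of dimensions $a$ and $b$ \cite[$\S$5]{Sch}. It is determined by $(a,b)$, so it lies in $\Lambda$. We have $a-z'\into a$ and $z'\into b$. Put
\[
a'=a-z',\qquad L'=L+\la\cdot,z'\ra=s-\la\cdot,b-z'\ra.
\]
By (S1) and (S2), and since $s(z')=0$, the weight $\la a',\cdot\ra$ is non-negative on the quotients of a general module of dimension $z'$, and $L'$ is non-positive on its submodules. So Lemma \ref{l:torsion} gives, for every module $X$,
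\[
\la z',X\ra\leq f_X(\la a,\cdot\ra)\qquad\mbox{and}\qquad L'(X)\leq f_X(L).
\]
For every flag $M_1\subset M_2\subset M$ we obtain
\begin{align*}
\la z',M\ra+L'(M_1)+\la a',M_2\ra&=L'(M_1)+\la a,M_2\ra+\la z',M/M_2\ra\\
&\leq f_{M_1}(L)+\la a,M_2\ra+f_{M/M_2}(\la a,\cdot\ra)\ \leq\ \Psi_M(L,a).
\end{align*}
Hence $\la z',M\ra+\Psi_M(L',a')\leq\Psi_M(L,a)$. Let $z''$ be given by the induction hypothesis for $(L',a')$, and let $z=z'+z''$. The triples $(L,a,z)$ and $(L',a',z'')$ define the same weight $\eta$. Adding $\la z',M\ra$ to the inequalities for the second triple gives \eqref{eq:sandwich}.
\end{proof}

\subsection{Separation by friezes}
For $\nu\in\ZZ_{>0}\cup\{\infty\}$, let $\cD_\nu$ be the set of $\beta\in\cD$ such that $M_\beta$ has total dimension at most $\nu$. It is finite when $\nu$ is. Set
\[
\cT_\nu=\{x_i,\ p_k,\ \theta_\beta:\beta\in\cD_\nu\},\qquad W_\nu=\{w\in\ZZ^{r+l}:w(u)\geq0\mbox{ for all }u\in\cT_\nu\}.
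\]
By \eqref{eq:curve}, $t^w$ is a frieze for all $t$ if and only if $w\in W_\infty$. For $J\subset\{1,\ldots,r\}$, let $\cC^J_\nu$ be the cone generated by $\{0\}\times\RR^l_{\geq0}$ and the vectors $(\beta,h(\beta))$ with $\beta\in\cD_\nu$ supported in $J$. We omit $J$ when it is the whole index set, so that $\cC_\infty=\cC$.

\begin{proposition}\label{p:separate}
Let $\theta=\theta_{d,m,c}$ and let $J$ be the support of $d$. The following are equivalent:

1) $(d,c)$ lies in the closure of $\cC^J_\nu$;

2) $(d,c)$ lies in the closure of $\cC_\nu$;

3) $w(\theta)\geq0$ for every $w\in W_\nu$.
\end{proposition}

\begin{proof}
Clearly 1) implies 2). Let $w=(z,\mu)\in W_\nu$. By \eqref{eq:fd}, the function $\mu\cdot c-\la z,d\ra-f_d(\eta_w)$ of $(d,c)$ is a minimum of linear forms. It is non-negative on the generators of $\cC_\nu$, and hence on its closure. Since $z\geq0$, \eqref{eq:w} shows that 2) implies 3).

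Suppose that 1) fails. Some linear form on $\RR^J\times\RR^l$ is then non-negative on $\cC_\nu^J$ and negative at $(d,c)$. The cone lies in the positive orthant, so we may increase the coefficients of this form slightly and rescale it to make it integral. We obtain $\mu\in\ZZ^l_{\geq0}$ and an integral weight $\xi$ on $\RR^J$ such that
\begin{equation}\label{eq:xi}
\xi(d)>\mu\cdot c,\qquad\xi(\beta)\leq\mu\cdot h(\beta)\quad\mbox{for all $\beta\in\cD_\nu$ supported in $J$}.
\end{equation}
Write $\xi=\la a,\cdot\ra-s$ on $\RR^J$ as in \eqref{eq:split}, with $a\in\Lambda$ supported in $J$. Apply Lemma \ref{l:reduce} to $a$ and $L=\lambda_\mu-\la a,\cdot\ra$, and put $w=(z,\mu)$. The weight $\eta$ of that lemma is then $\eta_w$.

Since $z\leq a$ is supported in $J$, we have $\sum m_iz_i=0$. The first inequality in \eqref{eq:sandwich}, for a general module whose dimension is a multiple of $d$, gives
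\[
w(\theta)\leq\mu\cdot c-\la a,d\ra\leq\mu\cdot c-\xi(d)<0.
\]
It remains to show that $w\in W_\nu$. We have $z\geq0$ and $\mu\geq0$. Let $\beta\in\cD_\nu$ and $M=M_\beta$. By \eqref{eq:hf}, \eqref{eq:w}, and the second inequality in \eqref{eq:sandwich}, it suffices to prove that
\begin{equation}\label{eq:goal}
\Psi_M(L,a)\leq\sum_k\mu_kf_M(-\rho_k).
\end{equation}

Extend $s$ by a large positive integer at the indices outside $J$, and extend $\xi=\la a,\cdot\ra-s$ accordingly. By \eqref{eq:drop}, applied to the modules $M/M_1$,
\[
\Psi_M(L,a)=\max_{M_1\subset M_2}\big(\lambda_\mu(M_1)+\la a,M_2/M_1\ra\big)=\max_{M_1\subset M_2}\big(\lambda_\mu(M_1)+\xi(M_2/M_1)\big).
\]
The flags attaining the last maximum are closed under termwise sums and intersections. Let $M_1\subset M_2$ be the smallest one, and let $X=M_2/M_1$. If the extension of $s$ is large enough in terms of $M$, then $X$ is supported in $J$. The flag is the only one with its dimension vectors. These vectors are invariant, because $M$ is isomorphic to its twist by $\sigma$. By Lemma \ref{l:flag}, $X$ is rigid. So $X$ is a direct sum of modules $M_{\beta'}$ with $\beta'\in\cD_\nu$ supported in $J$, and \eqref{eq:xi} gives $\xi(X)\leq\sum_k\mu_kf_X(-\rho_k)$. Therefore
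\[
\Psi_M(L,a)\leq\sum_k\mu_k\big(-\rho_k(M_1)+f_X(-\rho_k)\big)\leq\sum_k\mu_kf_M(-\rho_k).
\]
This is \eqref{eq:goal}, so 3) fails.
\end{proof}

Combining Proposition \ref{p:separate} with Lemmas \ref{l:basis} and \ref{l:finite}, we obtain the following.

\begin{corollary}\label{c:ring}
One has $\cU[\overline{\cC_\nu}]=\{Z\in\cA^\circ:w(Z)\geq0\mbox{ for all }w\in W_\nu\}$, so this is a ring. For finite $\nu$ it is a finitely generated module over $\ZZ[\cT_\nu]$.
\end{corollary}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{t:tests}}\label{ss:tests}
1) We show more generally that $\theta=\theta_{d,m,c}$ is an integer at every frieze if and only if $(d,c)\in\oC$. If $(d,c)\notin\oC$, then Proposition \ref{p:separate} gives $w\in W_\infty$ with $w(\theta)<0$. For large $t$, the point $t^w$ is a frieze at which $\theta$ is not an integer.

Conversely, let $(d,c)\in\oC$ and $n\geq1$. Let $\theta_{d',m',c'}$ occur in $\theta^n$, and let $J$ be the support of $d'$. By Corollary \ref{c:ring} and Proposition \ref{p:separate}, $(d',c')$ lies in the closure of $\cC^J_\infty$. With ${\bf 1}=(1,\ldots,1)$, write
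\[
(d',c'+{\bf 1})=(1-\epsilon)(d',c')+(\epsilon d',\epsilon c'+{\bf 1}).
\]
The cone $\cC^J_\infty$ contains $\{0\}\times\RR^l_{\geq0}$ and the vectors $(\alpha_i,h(\alpha_i))$ for $i\in J$. So for small $\epsilon>0$ the last term lies in its interior relative to $\RR^J\times\RR^l$. Hence $(d',c'+{\bf 1})$ lies in $\cC^J_\infty$ itself, and so in $\cC_\nu$ for some finite $\nu$. By Corollary \ref{c:ring}, it follows that $p_1\cdots p_l\,\theta^n$ is integral over $\cA$. Its value at a frieze is therefore an integer. Since this holds for every $n$, the value of $\theta$ is an integer.

2) If $\oC$ is rational polyhedral, then $\cU[\oC]$ is a finitely generated ring by Corollary \ref{c:ring} and Lemma \ref{l:finite}. It contains $\cA$, and its elements are integers at all friezes by 1). So any finite set of generators is a finite Laurent test.

Conversely, let $S$ be a finite Laurent test. By \eqref{eq:curve}, $w\in W_\infty$ if and only if $t^w$ is a frieze for all sufficiently divisible $t$. This holds if and only if, for every $Z\in S$, the Laurent polynomial $Z(t^w)$ in $t$ is a polynomial with integral constant term. That condition depends only on the signs of $w$ on the exponents occurring in $S$ and on their differences. So $W_\infty$ is the set of lattice points of a finite union of relatively open rational polyhedral cones.

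Let $w_1,\ldots,w_n$ be integral generators of the closures of these cones. By continuity they lie in $W_\infty$, and every element of $W_\infty$ is a non-negative combination of them. Since $w(\theta)$ is a minimum of linear functions of $w$, Proposition \ref{p:separate} shows that a lattice point $(d,c)$ with $d\geq0$ lies in $\oC$ if and only if $w_j(\theta_{d,0,c})\geq0$ for all $j$. By \eqref{eq:fd} and \eqref{eq:w}, these inequalities define a rational polyhedral cone. It has the same lattice points as $\oC$, and both are closed cones generated by their lattice points, so they are equal.

3) If $\cC$ is finitely generated, then $\cC=\cC_\nu$ for some finite $\nu$. Hence $\ZZ[\cT_\nu]\subset\cA\subset\cU[\cC_\nu]$. By Corollary \ref{c:ring}, $\cA$ is a finitely generated module over the Noetherian ring $\ZZ[\cT_\nu]$, so it is a finitely generated ring. If $\cA$ is finitely generated, then it is generated by some finite $\cT_\nu$, which is a frieze testing set, as observed in \cite[$\S$3.2]{SHL}. Finally, suppose that a finite frieze testing set exists, and choose a finite $\cT_\nu$ containing it. By \eqref{eq:curve}, $W_\nu=W_\infty$. Proposition \ref{p:separate} then gives $(\beta,h(\beta))\in\cC_\nu$ for all $\beta\in\cD$, so $\cC=\cC_\nu$. \qed

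\subsection{Proof of Theorem \ref{t:main}}
The cone $\Xi$ is generated by $\{0\}\times\RR^l_{\geq0}$ and the $(\beta,h(\beta))$ for $\beta\in\cR$. So 1) follows from Lemmas \ref{l:basis} and \ref{l:finite}. We claim that for $\beta\in\cR$,
\begin{equation}\label{eq:rays}
\begin{aligned}
(\beta,h(\beta))\in\oC&\iff q(\beta)\geq0,\\
(\beta,h(\beta))\in\cC&\iff\beta\in\cD\iff q(\beta)>0.
\end{aligned}
\end{equation}

An extremal ray of $\Xi$ that lies in a subcone is extremal in that subcone. An extremal ray of $\cC$ is spanned by one of its generators. Since $\oC$ has a compact base, an extremal ray of $\oC$ is a limit of rays of generators of $\cC$. By (F1) it follows that
\begin{equation}\label{eq:extreme}
q(d)\geq0\quad\mbox{whenever $(d,c)$ spans an extremal ray of $\oC$}.
\end{equation}
This proves the implications from left to right in \eqref{eq:rays}.

For the converses, note that $h(a+b)=h(a)+h(b)$ when $\ext(a,b)=\ext(b,a)=0$, by (S3) and \eqref{eq:hf}. So every $\beta\in\cR$ is indecomposable. For the same reason, $(\dim M,h(\dim M))\in\cC$ for every invariant rigid module $M$. Lemma \ref{l:isotropic} and the continuity of $h$ now complete the proof of \eqref{eq:rays}.

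Thus $\oC=\Xi$ if and only if $q_{\min}\geq0$, and $\cC=\Xi$ if and only if $q_{\min}>0$. Part 2) follows from 1), \eqref{eq:rays}, and 1) of Theorem \ref{t:tests}.

If $q_{\min}>0$, then $\cT$ consists of extended cluster variables. By 1), $\cU$ is integral over $\cA$, the ring $\cA$ is finitely generated, and $\cT$ is a frieze testing set. Conversely, suppose that $\cU$ is integral over $\cA$, and let $\beta\in\cR$. Then $\theta_\beta$ is integral over some $\ZZ[\cT_\nu]$ with $\nu$ finite. Each $w\in W_\nu$ is a valuation, so $w(\theta_\beta)\geq0$. Proposition \ref{p:separate} gives $(\beta,h(\beta))\in\cC_\nu$, so $q(\beta)>0$. This proves 3).

If $q_{\min}=0$, then $\cC\neq\Xi=\oC$. So $\cC$ is not closed, hence not finitely generated, and 4) follows from 3) of Theorem \ref{t:tests}. \qed

\subsection{Proof of Theorem \ref{t:types}}
If 1) holds, then $q$ is positive semi-definite, and 2) follows from Theorem \ref{t:main}. The same theorem shows that 2) implies 3). It also gives the last assertion, since in that case $q$ vanishes only on $\RR\delta$.

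Suppose that $A$ has a block of indefinite type. We construct a matrix $P$ for which $\oC$ is not rational polyhedral. Consider the subcategories $\cW=E_1^\perp\cap\cdots\cap E_k^\perp$, with $k\geq0$, where each $E_j$ is an invariant rigid module in $E_1^\perp\cap\cdots\cap E_{j-1}^\perp$. Among those whose Cartan matrix has a block of indefinite type, choose one with the least number of vertex orbits. A $\sigma$-stable full subquiver gives the perpendicular category of an invariant projective module, so the Cartan matrix of $\cW$ is indecomposable.

We claim that $\cW$ has two vertex orbits. Suppose that it has more, and work inside $\cW$. By a theorem of Ringel \cite{Rin}, a connected wild hereditary algebra with at least three simple modules has a regular tilting module. Applying this to the associated valued quiver, we find a regular rigid module $E$ that is the direct sum of one $\sigma$-orbit of indecomposable modules. Write $(a,b)=\la a,b\ra+\la b,a\ra$, and let $\Phi$ be the Coxeter transformation, so that $\la a,b\ra=-\la b,\Phi a\ra$. By \cite[Theorem 4.3]{KacBook}, there is an invariant dimension vector $d$ with $(d,\alpha_i)<0$ for all $i$. Then
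\[
\la\tau^{n+1}E,d\ra-\la\tau^nE,d\ra=(\tau^{n+1}E,d)\leq-1\qquad\mbox{for all }n\in\ZZ.
\]
After replacing $E$ by a translate, we therefore have $\la E,d\ra\leq0<\la\tau^{-1}E,d\ra=\la E,\Phi d\ra$. So $\la E,\cdot\ra$ vanishes somewhere on the segment from $d$ to $\Phi d$. Since $d$ is anti-dominant and $\Phi$ lies in the Weyl group, $\Phi d\geq d$. Hence $(d,\Phi d)<0$ and $q(\Phi d)=q(d)<0$, so $q<0$ on this segment. The kernel of $\la E,\cdot\ra$ is spanned by the invariant dimension vectors of $E^\perp$, so the Cartan matrix of $E^\perp$ has a block of indefinite type. This contradicts minimality and proves the claim.

The invariant dimension vectors of $\cW$ thus span a two-dimensional cone. Its part where $q\geq0$ is the union of two closed cones $\Sigma_-$ and $\Sigma_+$, generated respectively by the invariant preprojective and preinjective modules of $\cW$. Each has an irrational boundary ray. Choose an invariant dimension vector $b$ of $\cW$ with $q(b)<0$. A general object of $\cW$ of dimension $b$ is regular. So $\hom(b,\cdot)$ vanishes on $\Sigma_-$, and $\la b,\cdot\ra>0$ on $\Sigma_+\setminus\{0\}$.

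Let $P$ have the rows $-\la E_1,\cdot\ra,\ldots,-\la E_k,\cdot\ra,-\la b,\cdot\ra$. Then $h_j=\hom(\dim E_j,\cdot)$ for $j\leq k$, and $h_{k+1}=\hom(b,\cdot)$. The forms $c_j$ and $c_j-\la E_j,d\ra$ are non-negative on $\Xi$, so
\[
G=\{(d,c)\in\oC:\ c=0,\ \la E_j,d\ra=0\mbox{ for }j\leq k\}
\]
is a face of $\oC$. If $(d,0)\in G$, then $d$ lies in the cone of dimension vectors of $\cW$, and $\la b,d\ra\leq0$. By \eqref{eq:extreme}, the extremal rays of $G$ lie in $\Sigma_-\times\{0\}$. On the other hand, the invariant preprojective modules of $\cW$ show that $\Sigma_-\times\{0\}\subset G$. So $G=\Sigma_-\times\{0\}$, which is not rational. By Theorem \ref{t:tests} there is no finite Laurent test. \qed

\section{Frieze points in examples}

\begin{example}
If $P\geq0$, then $h=0$ and $\cR=\{\alpha_1,\ldots,\alpha_r\}$. The element $\theta_{\alpha_i}$ is the variable $x_i'$ obtained by mutating in direction $i$. By Lemma \ref{l:finite}, $\cA=\cU$ is generated by the $x_i$, $x_i'$, and $p_k$. This includes the principal and trivial coefficients of \cite[Theorem 1.4]{SHL}.

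For the BFZ coefficients, $l=r$ and $\rho_k=\la\cdot,\alpha_k^\vee\ra$. By (S2), $h_k(d)=[-\la d,\alpha_k^\vee\ra]_+$. If $\beta\in\cR$ has support $J$, then $\la\beta,\alpha_k^\vee\ra=0$ for all but one $k\in J$. So $\beta$ is proportional to the dimension vector of an injective module over the full subquiver determined by $J$, and $q_{\min}>0$. \hfill$\diamond$
\end{example}

\begin{example}\label{e:rank2}
Let $\kappa\geq1$, $n_1=n_2=1$, and
\[
A=\begin{pmatrix}2&-\kappa\\-\kappa&2\end{pmatrix},\qquad P=\begin{pmatrix}1&-1\end{pmatrix}.
\]
Then $h(d)=[d_2-d_1]_+$, so $\cR=\{\alpha_1,\alpha_2,\alpha_1+\alpha_2\}$ and $q_{\min}=2-\kappa$. With
\[
\theta=\theta_{\alpha_1+\alpha_2}=\frac{x_1^\kappa+x_2^\kappa+p}{x_1x_2},
\]
one has $\cU=\ZZ[x_1,x_2,\theta]$. The positive integral points of $V$ are the triples $(x_1,x_2,\theta)$ of positive integers with $x_1x_2\theta>x_1^\kappa+x_2^\kappa$. For $\kappa\leq2$ these are all the friezes, although for $\kappa=2$ there is no finite frieze testing set.

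For $\kappa\geq3$ there are other friezes. When $\kappa=3$, the cluster variables $x_n$, $n\in\ZZ$, satisfy $x_{n-1}x_{n+1}=x_n^3+p^{e_n}$, where $e_1=e_2=1$ and $e_{n-1}+e_{n+1}=3e_n$. At the point $(x_1,x_2,p)=(4,4,8)$ their values are
\[
\ldots,\ 1474,\ 18,\ 4,\ 4,\ 18,\ 1474,\ \ldots.
\]
They lie in $\ZZ[\frac12]$ and satisfy $x_n=x_{3-n}$. By induction, $x_n$ has $2$-adic valuation $e_{n-2}>0$ for $n\geq2$. So this point is a frieze, but $\theta=17/2$ there. \hfill$\diamond$
\end{example}

\begin{example}\label{e:rank3}
Let all $n_i=1$, and let
\[
A=\begin{pmatrix}2&-2&-2\\-2&2&0\\-2&0&2\end{pmatrix},\qquad P=\begin{pmatrix}1&-1&0\\1&0&-1\end{pmatrix}.
\]
Then $h(d)=([d_2-d_1]_+,[d_3-d_1]_+)$. So $(1,1,1)\in\cR$ and $q_{\min}=-1$, and some friezes are not integral points of $V$.

On the plane $d_1=1$ we have $q(d)=(d_2-1)^2+(d_3-1)^2-1$. Hence $\cD$ avoids the open cone over the square with vertices
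\[
(1,1,0),\quad(1,0,1),\quad(1,1,2),\quad(1,2,1).
\]
The ray of each vertex is a limit of rays of $\cD$. Indeed, $\cD$ contains $(n,0,n+1)$, its reflection $(n,2n,n+1)$ at the source $2$, and the images of both under the exchange of the last two coordinates. In each of the four domains of linearity of $h$, the complement of the open cone is generated by two of these vertices and some of the $\alpha_i$. Thus $\oC$ is rational polyhedral. By $\S$\ref{ss:tests}, the friezes are the positive integral points of the spectrum of the finitely generated ring $\cU[\oC]$, which is strictly smaller than $\cU$. \hfill$\diamond$
\end{example}

\begin{thebibliography}{99}

\bibitem{ARS} I. Assem, C. Reutenauer, and D. Smith, {\it Friezes}, Adv. Math. {\bf 225} (2010).

\bibitem{BFZ} A. Berenstein, S. Fomin, and A. Zelevinsky, {\it Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. {\bf 126} (2005).

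\bibitem{BMS} E. Bucher, J. Machacek, and M. Shapiro, {\it Upper cluster algebras and choice of ground ring}, Sci. China Math. {\bf 62} (2019).

\bibitem{CK} P. Caldero and B. Keller, {\it From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. {\bf 39} (2006).

\bibitem{CMMM} M.-W. Cheung, T. Magee, T. Mandel, and G. Muller, {\it Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.

\bibitem{Cox} H. S. M. Coxeter, {\it Frieze patterns}, Acta Arith. {\bf 18} (1971).

\bibitem{CB} W. Crawley-Boevey, {\it Exceptional sequences of representations of quivers}, in: Representations of algebras (Ottawa, 1992), CMS Conf. Proc. {\bf 14} (1993).

\bibitem{Dem} L. Demonet, {\it Categorification of skew-symmetrizable cluster algebras}, Algebr. Represent. Theory {\bf 14} (2011).

\bibitem{DD} B. Deng and J. Du, {\it Frobenius morphisms and representations of algebras}, Trans. Amer. Math. Soc. {\bf 358} (2006).

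\bibitem{DWZ} H. Derksen, J. Weyman, and A. Zelevinsky, {\it Quivers with potentials and their representations II}, J. Amer. Math. Soc. {\bf 23} (2010).

\bibitem{Dup} G. Dupont, {\it An approach to non-simply laced cluster algebras}, J. Algebra {\bf 320} (2008).

\bibitem{Fei} J. Fei, {\it Tropical $F$-polynomials and general presentations}, J. Lond. Math. Soc. {\bf 107} (2023).

\bibitem{FZ} S. Fomin and A. Zelevinsky, {\it Cluster algebras IV: Coefficients}, Compos. Math. {\bf 143} (2007).

\bibitem{GL} W. Geigle and H. Lenzing, {\it Perpendicular categories with applications to representations and sheaves}, J. Algebra {\bf 144} (1991).

\bibitem{GHKK} M. Gross, P. Hacking, S. Keel, and M. Kontsevich, {\it Canonical bases for cluster algebras}, J. Amer. Math. Soc. {\bf 31} (2018).

\bibitem{Hub} A. Hubery, {\it The cluster complex of an hereditary Artin algebra}, Algebr. Represent. Theory {\bf 14} (2011).

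\bibitem{IT} C. Ingalls and H. Thomas, {\it Noncrossing partitions and representations of quivers}, Compos. Math. {\bf 145} (2009).

\bibitem{Kac} V. G. Kac, {\it Infinite root systems, representations of graphs and invariant theory II}, J. Algebra {\bf 78} (1982).

\bibitem{KacBook} V. G. Kac, {\it Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{Mul} G. Muller, {\it $\mathcal A=\mathcal U$ for locally acyclic cluster algebras}, SIGMA {\bf 10} (2014).

\bibitem{PW} C. Paquette and J. Weyman, {\it Isotropic Schur roots}, Transform. Groups {\bf 23} (2018).

\bibitem{Pla} P.-G. Plamondon, {\it Generic bases for cluster algebras from the cluster category}, Int. Math. Res. Not. (2013).

\bibitem{Qin} F. Qin, {\it Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. {\bf 26} (2024).

\bibitem{Rin} C. M. Ringel, {\it The regular components of the Auslander--Reiten quiver of a tilted algebra}, Chinese Ann. Math. Ser. B {\bf 9} (1988).

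\bibitem{Rup} D. Rupel, {\it Quantum cluster characters for valued quivers}, Trans. Amer. Math. Soc. {\bf 367} (2015).

\bibitem{SHL} A. de Saint Germain, M. Huang, and J.-H. Lu, {\it Friezes of cluster algebras of geometric type}, arXiv:2309.00906.

\bibitem{SZ} A. de Saint Germain and R. Zhang, {\it Positive integral points on Mordell--Schinzel surfaces}, arXiv:2611.03036.

\bibitem{Sak} H. Sakamoto, {\it Monoidal analog of cluster-tilting theory and monoidal reachability of acyclic cluster algebras}, arXiv:2611.34918.

\bibitem{Sch} A. Schofield, {\it General representations of quivers}, Proc. London Math. Soc. {\bf 65} (1992).

\bibitem{Zh} R. Zhang, {\it Positive integral points on acyclic cluster varieties}, preprint, 2025.

\end{thebibliography}
\end{document}
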